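\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}

\title{\textbf{Explicit digit sets for finite-state actions of nilpotent groups}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\srL}{\mathscr{L}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\maketitle

\begin{abstract}
Bondarenko and Kravchenko determined when a surjective virtual endomorphism $\phi$ with trivial core of a finitely generated torsion-free nilpotent group gives a finite-state action for some digit set containing the identity, and when it does so for all digit sets. We give a short proof of both criteria, in which the required digit sets are written down explicitly. For a suitable $m$, the digits $a\,\phi^{-m}(a)^{-1}$ give a finite-state action, while a single digit $a\,\phi^{-m}(ak)^{-1}$, with $k\neq e$ fixed by $\phi^m$, forces $a$ to have infinitely many states.\\

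\noindent \textbf{Mathematics Subject Classification 2020}: 20E08, 20F18, 20F65

\vspace{0.1cm}\noindent \textbf{Keywords}: nilpotent group, virtual endomorphism, digit set, finite-state action
\end{abstract}

\section{Introduction}

Let $X^{*}$ be the set of words in a finite alphabet $X$. A faithful action of a group $G$ on $X^{*}$ is \textit{self-similar} if to each $g\in G$ and $x\in X$ there correspond a letter $g(x)$ and an element $g|_x\in G$ such that $g(xv)=g(x)\,g|_x(v)$ for all words $v$. The elements $g|_v$ defined by $g|_{vx}=(g|_v)|_x$ are the \textit{states} of $g$. The action is \textit{finite-state} if each element has only finitely many states. For finitely generated groups, these are the actions generated by finite automata.

Such actions are built from a base and a set of digits. The base is a \textit{virtual endomorphism}, that is, a homomorphism $\phi:H\to G$ defined on a subgroup of finite index. A \textit{digit set} $D=\{q_x: x\in X\}$ contains one element from each left coset of $H$. The action of $(G,\phi,D)$ is determined by
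\begin{equation}\label{eq_rule}
gq_x\in q_{g(x)}H,\qquad g|_x=\phi\bigl(q_{g(x)}^{-1}\,g\,q_x\bigr).
\end{equation}
For every $D$ its kernel is the \textit{core} of $\phi$, the largest normal subgroup $K$ of $G$ with $K\subset H$ and $\phi(K)\subset K$ \cite[Proposition~2.7.5]{N}.

When the identity $e$ is a digit, we denote its letter by $0$. Then $H$ is the stabilizer of $0$ and $\phi(h)=h|_0$, and one says that the action \textit{has virtual endomorphism} $\phi$. A self-similar action is \textit{self-replicating} if it is transitive on $X$ and its virtual endomorphism is onto. Every such action comes from a digit set containing $e$: these two conditions allow us to choose $q_x$ with $q_x(0)=x$ and $q_x|_0=e$, and then $q_0=e$ and (\ref{eq_rule}) holds.

Nekrashevych and Sidki \cite{NS} proved that a faithful self-replicating action of $\mathbb{Z}^n$ is finite-state exactly when its virtual endomorphism has spectral radius less than $1$. Virtual endomorphisms of nilpotent groups were studied by Berlatto and Sidki \cite{BS}. Bondarenko and Kravchenko \cite{BK} found that for these groups the finite-state property may depend on the digits, and proved the two theorems below. Their work was later applied to free nilpotent groups in \cite{BDS}. The related question of which nilpotent groups act self-similarly with dense orbits was answered by Mathieu \cite{Mathieu}.

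Throughout, $G$ is a finitely generated torsion-free nilpotent group, and $\phi:H\to G$ is a surjective virtual endomorphism with trivial core. The groups $H$ and $G$ have the same Hirsch length, so $\ker\phi$ is finite and hence trivial. Therefore $\phi$ extends to an automorphism of the Mal'cev completion $L$ of $G$, for which we keep the name $\phi$. Let $A$ be the induced automorphism of the Lie algebra $\srL$ of $L$.

\begin{theorem}[\cite{BK}]\label{thm1}
The action of $(G,\phi,D)$ is finite-state for some digit set $D$ containing $e$ if and only if all eigenvalues of $A$ lie in the closed unit disc and those on the unit circle have only Jordan cells of size $1$.
\end{theorem}

The condition says precisely that the powers $A^n$, $n\geq 0$, are bounded. By the remarks above, it thus holds for every faithful self-replicating finite-state action of $G$, and whenever it holds there is a finite-state action with virtual endomorphism $\phi$.

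\begin{theorem}[\cite{BK}]\label{thm2}
The action of $(G,\phi,D)$ is finite-state for all digit sets $D$ if and only if the spectral radius of $A$ is less than $1$.
\end{theorem}

Our purpose is to simplify the proofs. We compare with the arXiv version of \cite{BK}, and know of no other proof. There, finite-state digits are found by intersecting $G$ with the contracting subgroup of $L$ and comparing two indices by means of determinants. The longest argument is the construction of an action that is not finite-state. It uses a number system in the center of $G$, the theorem of \cite{NS}, and a result of \cite{BS} on cores. We replace these two constructions by the formulas
\[
q=a\,\phi^{-m}(a)^{-1}\qquad\text{and}\qquad q=a\,\phi^{-m}(ak)^{-1},
\]
each of which is checked in one line. (In $\mathbb{Z}$ with base $b$, the first is the familiar digit $(1-b^m)a$ that gives $a$ a periodic expansion; compare \cite{Matula}.) The second formula also gives slightly more than Theorem~\ref{thm2}, since the bad digit set can be taken to contain $e$. It works directly for every root of unity, so we avoid passing to a power of $\phi$, whose digit sets need not come from those of $\phi$.

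Several steps are retained from \cite{BK}: formula (\ref{eq_states}), the idea of Proposition~\ref{prop} (where a matrix norm replaces an adapted Riemannian metric), the reduction to the abelianization, and the exclusion of Jordan cells by an arithmetic progression in $\log G$. The cancellation of digits in a sum over all letters also appears there, following the abelian case \cite[Theorem~2.12.1]{N}. We use it in a single average, and Kronecker's theorem then takes the place of a separate study of the states for eigenvalues of modulus~$1$.

\section{Preliminary information about nilpotent groups}

We collect here the classical facts used in the proof.

\vspace{0.2cm}\textbf{Mal'cev completion.} The completion $L$ is a connected, simply connected nilpotent Lie group containing $G$ as a discrete cocompact subgroup. Every isomorphism between subgroups of finite index in $G$ extends uniquely to an automorphism of $L$ (\cite{Malcev}, \cite[Chapter~II]{R}). We realize $L$ as a closed group of real unitriangular matrices \cite[Section~1.2]{CG}. The matrix exponential is then a homeomorphism $\srL\to L$ with inverse $\log$. In the operator norm $\|\exp u\|\leq\exp\|u\|$, and a bounded set of matrices contains only finitely many elements of $G$.

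\vspace{0.2cm}\textbf{Abelianization.} Put $V=\srL/[\srL,\srL]$. By the Campbell--Hausdorff formula, the map $\pi:L\to V$ induced by $\log$ is a homomorphism. The iterated bracket maps $V^{\otimes i}$ onto the $i$th factor of the lower central series of $\srL$ and commutes with automorphisms. Hence each eigenvalue of an automorphism of $\srL$ is a product of its eigenvalues on $V$.

\vspace{0.2cm}\textbf{Lattices.} A \textit{lattice} in $\srL$ is the $\mathbb{Z}$-span of a basis.

\begin{theorem}[Moore \cite{Moore}; see {\cite[Theorem~5.4.2]{CG}}]
There are lattices $\Lambda_0,\Lambda_1$ in $\srL$ such that $\Lambda_0\subset\log G\subset\Lambda_1$.
\end{theorem}

So the $\mathbb{Z}$-span $\Lambda$ of $\log G$ is a lattice. We take coordinates in a basis of $\Lambda$. Every rational vector then has a nonzero integer multiple in $\Lambda_0$.

\vspace{0.2cm}\textbf{Roots of unity.} We also need Kronecker's theorem \cite{K}: a nonzero algebraic integer whose conjugates all lie in the closed unit disc is a root of unity.

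\section{Proof of Theorems~\ref{thm1} and \ref{thm2}}

We have $\phi(\exp u)=\exp(Au)$ for $u\in\srL$. Put $\psi=\phi^{-1}$. Since $\psi(G)=H\subset G$, the map $A^{-1}$ sends $\log G$, and hence $\Lambda$, into itself. Thus $A^{-1}$ is an integer matrix and $A$ is a rational one.

Rule (\ref{eq_rule}) has two immediate consequences. By induction on $n$, for $v=x_1\ldots x_n$,
\begin{equation}\label{eq_states}
g|_v=t_{g(v)}^{-1}\,\phi^n(g)\,t_v,\qquad\text{where } t_v=\phi^n(q_{x_1})\,\phi^{n-1}(q_{x_2})\cdots\phi(q_{x_n})\in L.
\end{equation}
If $e\in D$, then $(q\,\psi(h))|_0=h$ for all $q\in D$ and $h\in G$. Applying this once with $q$ and then $m-1$ times with $e$, we get
\begin{equation}\label{eq_zero}
\bigl(q\,\psi^m(h)\bigr)|_{0^m}=h\qquad (q\in D,\ h\in G,\ m\geq 1).
\end{equation}

\begin{lemma}\label{lem}
If the spectral radius of $A$ is at most $1$, then for some $m\geq 1$ every eigenvalue of $A^m$ either equals $1$ or has modulus less than $1$.
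\end{lemma}
\begin{proof}
Let $\lambda$ be an eigenvalue of $A$ with $|\lambda|=1$. Then $\bar\lambda=\lambda^{-1}$ is an eigenvalue of the integer matrix $A^{-1}$, so $\lambda$ is an algebraic integer. Its conjugates are eigenvalues of the rational matrix $A$. By Kronecker's theorem $\lambda$ is a root of unity. Let $m$ be a common multiple of the orders of all such $\lambda$.
\end{proof}

\begin{proposition}\label{prop}
If the powers of $A$ are bounded and $\phi^n(q)\to e$ for every $q\in D$, then the action of $(G,\phi,D)$ is finite-state.
\end{proposition}
\begin{proof}
The vectors $u$ with $A^nu\to0$ form an invariant subspace on which $A$ has spectral radius less than $1$. This subspace contains $\log D$, so $R=\sum_{q\in D}\sum_{n\geq1}\|A^n\log q\|$ is finite. Since $\phi^n(q)^{\pm1}=\exp(\pm A^n\log q)$, formula (\ref{eq_states}) gives
\[
\bigl\|\,g|_v\bigr\|\leq\exp\Bigl(2R+\sup_{n\geq 0}\|A^n\log g\|\Bigr)\qquad\text{for all } v\in X^{*}.
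\]
The states of $g$ form a bounded, hence finite, subset of $G$.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem~\ref{thm1}]
Suppose the powers of $A$ are bounded, and take $m$ from Lemma~\ref{lem}. Every Jordan cell of $A^m$ is either $(1)$ or has an eigenvalue of modulus less than $1$, so $A^{mn}$ converges as $n\to\infty$. Hence $\phi^{mn}(a)$ converges in $L$ for every $a\in G$.

Take any digit set containing $e$, and replace each digit $a$ by
\[
q=a\,\psi^m(a)^{-1}\in aH.
\]
The result is again a digit set containing $e$, and
\[
\phi^{mn}(q)=\phi^{mn}(a)\,\phi^{m(n-1)}(a)^{-1}\longrightarrow e.
\]
As $\phi$ is continuous, also $\phi^n(q)\to e$, and Proposition~\ref{prop} applies.
\end{proof}

\begin{proof}[Proof of necessity in Theorem~\ref{thm1}]
Suppose that $e\in D$ and the action is finite-state. Apply $\pi$ to (\ref{eq_states}) and average over $v\in X^n$. Since $g$ permutes $X^n$, the terms $\pi(t_v)$ cancel, leaving
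\[
A^n\pi(g)=\frac{1}{|X|^n}\sum_{v\in X^n}\pi(g|_v).
\]
The right side is bounded in $n$, because $g$ has finitely many states. As $\pi(G)$ spans $V$, the spectral radius of $A$ is at most $1$ on $V$, and therefore on $\srL$.

Take $m$ from Lemma~\ref{lem}. If the powers of $A$ are unbounded, then the rational matrix $A^m$ has a Jordan cell of size greater than $1$ with eigenvalue $1$. So there are rational vectors $u$ and $w\neq0$ with $A^mu=u+w$ and $A^mw=w$. After scaling we may assume $u,w\in\Lambda_0$. The elements $g_n=\exp(u+nw)$ then lie in $G$, are distinct, and satisfy $g_n=\psi^m(g_{n+1})$. By (\ref{eq_zero}) with $q=e$ we have $g_n|_{0^m}=g_{n+1}$. Thus $g_0$ has infinitely many states, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
If the spectral radius is less than $1$, Proposition~\ref{prop} applies to every digit set.

Conversely, suppose that every digit set containing $e$ gives a finite-state action. By Theorem~\ref{thm1} the spectral radius is at most $1$. Assume it equals $1$, and take $m$ from Lemma~\ref{lem}. The rational matrix $A^m$ fixes a nonzero vector of $\Lambda_0$, whose exponential is an element $k\neq e$ of $G$ with $\psi^m(k)=k$. We have $H\neq G$, since otherwise the core would be $G\neq\{e\}$. Pick $a\in G\setminus H$ and a digit set that contains both $e$ and
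\[
q=a\,\psi^m(ak)^{-1}\in aH.
\]
For every $n\geq 0$,
\[
ak^n=q\,\psi^m(ak)\,k^n=q\,\psi^m(ak^{n+1}),
\]
so $(ak^n)|_{0^m}=ak^{n+1}$ by (\ref{eq_zero}). Hence all the elements $ak^n$ are states of $a$. They are distinct because $G$ is torsion-free, and this is a contradiction.
\end{proof}

\section{Example}

We change two signs in the example of \cite{BK}, to obtain a root of unity other than $1$. Let $G$ be the Heisenberg group, written as $\mathbb{Z}^3$ with the product
\[
(x,y,z)(x',y',z')=(x+x',\,y+y',\,z+z'+xy').
\]
Let $H$ consist of the elements with $y$ and $z$ even, and put $\phi(x,y,z)=(-x,y/2,-z/2)$. The core lies in $\bigcap_n\psi^n(G)=\{(x,0,0):x\in\mathbb{Z}\}$, which contains no nontrivial normal subgroup of $G$, so the core is trivial. The eigenvalues of $A$ are $-1,\frac12,-\frac12$. We take $m=2$, so that $\psi^2(x,y,z)=(x,4y,4z)$.

The first formula turns the coset representatives $(0,i,j)$, $i,j\in\{0,1\}$, into the digit set
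\[
D=\{(0,0,0),\ (0,-3,0),\ (0,0,-3),\ (0,-3,-3)\},
\]
whose action is finite-state. The second formula, with $a=(0,1,0)$ and $k=(1,0,0)$, gives $q=(-1,-3,4)$. If we use $q$ in place of the digit $(0,-3,0)$, then $(n,1,0)=q\cdot(n+1,4,0)$, and so
\[
(n,1,0)|_0=(-n-1,2,0),\qquad (-n-1,2,0)|_0=(n+1,1,0).
\]
Now $a$ has infinitely many states, although both actions have the same virtual endomorphism $\phi$ at the letter $0$.

\end{document}
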